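\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\wH}{\widetilde{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Stability at scale-invariant regularity]{The fractional Calder\'on problem: stability at scale-invariant regularity}
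\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"uland and Salo proved uniqueness in the fractional Calder\'on problem for potentials in scale-invariant spaces. Their logarithmic stability estimate requires a subcritical a priori bound. We prove stability, with the optimal power of the logarithm, on every ball of $L^{n/2s}$ and of the scale-invariant spaces $W^{-t,n/(2s-t)}$, $0\le t<s$. For $t=s$ stability fails, even in the sense of distributions. We also show that a bound for the positive part of the potential in $L^{p_+}$ and for the negative part in $L^{p_-}$ yields stability if and only if $p_+>1$ and $p_-\ge n/2s$. Finally, we obtain the estimate of R\"uland and Salo with the optimal exponent on arbitrary bounded open sets. The main tool is a quantitative Runge approximation on subspaces of bounded codimension.
\end{abstract}

\maketitle

\section{Introduction}

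In Calder\'on's problem \cite{Ca80} one wishes to recover a coefficient of an elliptic equation from boundary measurements. For the operator $-\Delta+q$ in dimensions $n\ge3$, the Dirichlet-to-Neumann map (DN map) determines a bounded potential \cite{SU87}. Under a priori bounds the dependence of $q$ on the data is logarithmic \cite{Al88}, and in general it is no better \cite{Ma01}.

This article is about the fractional version of the problem, which is due to Ghosh, Salo and Uhlmann \cite{GSU20}. We ask which a priori bounds make it stable. Let $0<s<1$ and $A=(-\Delta)^s$, let $\Omega\subset\R^n$ be a nonempty bounded open set, and put $\Omega_e=\R^n\setminus\overline\Omega$. We write $\wH^s(U)$ for the closure of $C_c^\infty(U)$ in $H^s(\R^n)$, and $(\,\cdot\,,\,\cdot\,)$ for the distributional pairing. Potentials are real valued and are taken from the following spaces, introduced for this problem in \cite{RS20}.

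\begin{Definition}
For $\alpha\ge0$ and $U\subset\R^n$ open, $\norm{q}_{Z^{-\alpha}(U)}$ is the least constant $C$ such that $\abs{(q,uv)}\le C\norm{u}_{H^\alpha(\R^n)}\norm{v}_{H^\alpha(\R^n)}$ for all $u,v\in C_c^\infty(U)$. The closure of $C_c^\infty(\R^n)$ in the $Z^{-s}(\R^n)$ norm is denoted by $Z_0^{-s}(\R^n)$.
\end{Definition}

For $q\in Z_0^{-s}(\R^n)$ the form $B_q(u,v)=(Au,v)+(q,uv)$ is bounded on $H^s(\R^n)$. We always assume that zero is not a Dirichlet eigenvalue:
\begin{equation}\label{eq:eig}
u\in\wH^s(\Omega),\quad (A+q)u=0\text{ in }\Omega\quad\Longrightarrow\quad u=0.
\end{equation}
Then each $f\in H^s(\R^n)$ gives a unique solution $P_qf\in f+\wH^s(\Omega)$ of $(A+q)u=0$ in $\Omega$, and the DN map is defined by $(\Lambda_qf_1,f_2)=B_q(P_qf_1,f_2)$. Given nonempty open sets $W_1,W_2\subset\Omega_e$, the partial data are measured in the norm
\[
\norm{\Lambda}_*=\sup\{\abs{(\Lambda f_1,f_2)}\,;\,f_j\in C_c^\infty(W_j),\ \norm{f_j}_{H^s}=1\}.
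\]

R\"uland and Salo \cite{RS20} proved that these data determine $q|_\Omega$ for all $q\in Z_0^{-s}(\R^n)$. When $n>2s$ this covers the spaces
\[
L^{\frac n{2s}}\subset W^{-t,\frac n{2s-t}}\subset W^{-s,\frac ns},\qquad 0\le t\le s,
\]
whose homogeneous norms are invariant under the scaling $q\mapsto\lambda^{2s}q(\lambda\,\cdot\,)$ of the equation. Their stability result \cite[Theorem 1.2]{RS20} needs more. If $\Omega$ is smooth and $\norm{q_j}_{Z^{-s+\delta}(\Omega)}\le M$ for some $\delta>0$, then
\begin{equation}\label{eq:RS}
\norm{q_1-q_2}_{Z^{-s}(\Omega)}\le C\,\bigl|\log\norm{\Lambda_{q_1}-\Lambda_{q_2}}_*\bigr|^{-\sigma}
\end{equation}
for an unspecified $\sigma>0$. A logarithmic modulus cannot be avoided \cite{RS18,BCR24}. Later work has given stability from one measurement for H\"older continuous potentials \cite{Ru21}, and Lipschitz stability for bounded potentials in finite dimensional spaces \cite{RSi19,HL20}. In all of these stability results the a priori bound is subcritical, so that the potential is a small perturbation of $A$ on small scales.

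Our main result shows that a scale-invariant bound of any size is enough. In the next three theorems $\eps\in(0,1)$ is a number with
\[
\norm{\Lambda_{q_1}-\Lambda_{q_2}}_*\le\eps,
\]
and $C$ depends only on $n,s,\Omega,W_1,W_2,M$ and the exponents in the statement. In particular, $C$ does not depend on the distance from zero to the Dirichlet spectra.

\begin{Theorem}\label{thm:critical}
Let $n>2s$, let $\Omega$ be a bounded Lipschitz domain, and let
\[
0\le t<s,\qquad p=\frac n{2s-t},\qquad 0<r\le2(s-t),\qquad r<n-2s.
\]
If $q_1,q_2$ satisfy \eqref{eq:eig} and $\norm{q_j}_{W^{-t,p}(\R^n)}\le M$, then
\begin{equation}\label{eq:main}
\norm{q_1-q_2}_{W^{-t-r,p}(\Omega)}\le C\abs{\log\eps}^{-r}.
\end{equation}
If in addition $\norm{q_1-q_2}_{W^{-t+\delta,p}(\Omega)}\le M$ for some $\delta>0$, then
\begin{equation}\label{eq:main2}
\norm{q_1-q_2}_{W^{-t,p}(\Omega)}\le C\abs{\log\eps}^{-\delta}.
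\end{equation}
\end{Theorem}

\begin{Remark}
For $t=0$ the only a priori information in \eqref{eq:main} is $\norm{q_j}_{L^{n/2s}}\le M$. The case $t=0$ of \eqref{eq:main2} was known on smooth domains with some positive exponent \cite[Proposition 8.4]{RS20}, and by \cite[Theorem 1.1]{BCR24} that exponent is at most $\delta(2+1/n)$. We will see that $\delta$ is the correct value.
\end{Remark}

For the positive part of the potential one can go below the scale-invariant exponent. We write $q=q^+-q^-$ with $q^\pm=\max\{\pm q,0\}$, and extend functions on $\Omega$ by zero.

\begin{Theorem}\label{thm:positive}
Let $n>2s$, let $\Omega$ be a bounded open set, let $1<p\le\min\{2,\frac n{2s}\}$, and let $0<\sigma<\min\{1,2s(p-1)\}$. If $q_1,q_2\in L^{n/2s}(\Omega)$ satisfy \eqref{eq:eig} and
\[
\norm{q_j^+}_{L^p(\Omega)}+\norm{q_j^-}_{L^{n/2s}(\Omega)}\le M,
\]
then
\[
\Bigl|\int_\Omega(q_1-q_2)\varphi\,dx\Bigr|\le C\abs{\log\eps}^{-\sigma}\norm{\nabla\varphi}_{L^\infty},\qquad\varphi\in C_c^\infty(\Omega).
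\]
\end{Theorem}

In the subcritical setting the method identifies the exponent in \eqref{eq:RS} and requires no regularity of the boundary.

\begin{Theorem}\label{thm:sub}
Let $n\ge1$, let $\Omega$ be a bounded open set, and let $0<\delta\le s$. If $q_1,q_2\in Z_0^{-s}(\R^n)$ satisfy \eqref{eq:eig} and $\norm{q_j}_{Z^{-s+\delta}(\Omega)}\le M$, then
\begin{equation}\label{eq:sub}
\norm{q_1-q_2}_{Z^{-s}(\Omega)}\le C\abs{\log\eps}^{-\delta}.
\end{equation}
\end{Theorem}

The last theorem shows that the exponents in Theorems \ref{thm:critical} and \ref{thm:sub}, and the a priori classes in Theorems \ref{thm:critical} and \ref{thm:positive}, are sharp even for full data.

\begin{Theorem}\label{thm:sharp}
Let $\Omega$ be a bounded open set, let $W_1=W_2=\Omega_e$, and let $M>0$.

{\rm(a)} Consider any one of the estimates \eqref{eq:main}, \eqref{eq:main2}, \eqref{eq:sub}, and write its right hand side as $C\abs{\log\eps}^{-\sigma}$. There is $c>0$ such that for every large $k$ there are $q_1,q_2\in C_c^\infty(\Omega)$, satisfying \eqref{eq:eig} and the corresponding a priori bounds, for which $\norm{\Lambda_{q_1}-\Lambda_{q_2}}_*\le e^{-ck}$ and the left hand side is at least $ck^{-\sigma}$.

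{\rm(b)} Let $n>2s$, and consider any one of the following classes of potentials:
\begin{itemize}
\item[(i)] $\norm{q}_{W^{-s,n/s}(\R^n)}\le M$;
\item[(ii)] $q\le0$ and $\norm{q}_{L^p}\le M$, where $1\le p<\frac n{2s}$;
\item[(iii)] $q\le0$ and $\norm{q}_{L^{n/2s,\infty}}\le M$, where $M\ge M_0(n,s)$;
\item[(iv)] $q\ge0$ and $\norm{q}_{L^1}\le M$.
\end{itemize}
The class contains potentials $q_k,q_*\in C_c^\infty(\Omega)$ satisfying \eqref{eq:eig} such that $\norm{\Lambda_{q_k}-\Lambda_{q_*}}_*\to0$, while $q_k$ converges in $\mathcal D'(\Omega)$ to a limit different from $q_*$.
\end{Theorem}

\begin{Remark}
Thus a bound in $W^{-t,n/(2s-t)}$, $0\le t\le s$, yields stability exactly when $t<s$, although uniqueness holds for $t=s$ as well. A bound for $\norm{q^+}_{L^{p_+}}+\norm{q^-}_{L^{p_-}}$ yields stability exactly when $p_+>1$ and $p_-\ge\frac n{2s}$. We do not determine the best rate in \eqref{eq:main} for $r$ beyond the stated range, and we do not claim that the exponent in Theorem \ref{thm:positive} is optimal.
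\end{Remark}

As in \cite{GSU20,RS20}, we combine an integral identity with Runge approximation. The difficulty in the scale-invariant case is that a potential may concentrate and create almost zero modes on arbitrarily small scales. The examples for (iii) show that many such modes destroy stability. On a ball of $W^{-t,p}$ their number is bounded, and we prove a uniform approximation result on a subspace of bounded codimension. It implies that the averages of $q_1-q_2$ on the scale $\abs{\log\eps}^{-1}$ are controlled by a term that is quadratic in the potentials and a term of bounded rank. After rescaling to unit length, both terms are bounded in a Lebesgue space with exponent smaller than $p$. This gain gives \eqref{eq:main}.

Several ingredients have precedents. Moments were used for quantitative unique continuation of nonlocal operators in \cite{GR20}. The passage from unique continuation to the cost of approximation comes from control theory \cite{Ro95} and was brought to this problem in \cite{RS20}. Inequalities that hold on subspaces of finite codimension appear in the monotonicity method of \cite{HL20}. Other sources are named where they are used.

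Section \ref{sec:pre} contains the notation and the bound for the number of exceptional modes. In Section \ref{sec:runge} we prove the unique continuation and approximation estimates, and in Section \ref{sec:test} we construct the test functions. Theorems \ref{thm:critical}--\ref{thm:sub} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}

\subsection{Sobolev spaces}

We use the Bessel potential norms $\norm{u}_{W^{\alpha,p}}=\norm{\br D^\alpha u}_{L^p(\R^n)}$, $1<p<\infty$, and abbreviate $\norm u_\alpha=\norm u_{H^\alpha(\R^n)}$. The space $W^{\alpha,p}(\Omega)$ consists of restrictions and has the quotient norm. By the Hahn--Banach theorem,
\begin{equation}\label{eq:dual}
\norm g_{W^{-\alpha,p}(\Omega)}=\sup\{(g,\varphi)\,;\,\varphi\in C_c^\infty(\Omega),\ \norm\varphi_{W^{\alpha,p'}}\le1\}.
\end{equation}
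We put $V=\wH^s(\Omega)$ and $(u,v)_V=(Au,v)$. Since $\Omega$ is bounded, $\norm{\,\cdot\,}_V$ and $\norm{\,\cdot\,}_s$ are equivalent on $V$. Elements of $H^{-s}(\R^n)$ are regarded as elements of $V^*$ by restriction. The Fourier projection onto $\{\abs\xi\le N\}$ is denoted by $\Pi_N$. Constants never depend on $N$ or $\eps$.

\begin{Lemma}\label{lem:layer}
Let $\Omega$ be a bounded Lipschitz domain, $0<\alpha<2$ and $1<p<\infty$. Then
\[
\norm\varphi_{L^p(\{\dist(\,\cdot\,,\R^n\setminus\Omega)\le h\})}\le Ch^\alpha\norm\varphi_{W^{\alpha,p}},\qquad\varphi\in C_c^\infty(\Omega),\ h>0.
\]
\end{Lemma}

\begin{proof}
It is enough to consider small $h$. There are finitely many vectors $e_i$ such that every $x\in\Omega$ within distance $h$ of $\partial\Omega$ satisfies $x+he_i,\,x+2he_i\notin\Omega$ for some $i$. Then $\varphi(x)=\varphi(x)-2\varphi(x+he_i)+\varphi(x+2he_i)$. Each of these second differences has $L^p(\R^n)$ norm at most $Ch^\alpha\norm\varphi_{W^{\alpha,p}}$, since $W^{\alpha,p}\subset B^\alpha_{p,\infty}$.
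\end{proof}

\subsection{Spaces of potentials}

The next lemma is a simple relative of the Schatten class estimates in \cite{Cw77,JP88}.

\begin{Lemma}\label{lem:index}
Let $n>2s$, $0\le t<s$ and $p=\frac n{2s-t}$. Then $W^{-t,p}(\R^n)\subset Z_0^{-s}(\R^n)$ continuously. Moreover, for each $M$ there is $m=m(n,s,t,\Omega,M)$ with the following property. If $\norm q_{W^{-t,p}}\le M$, then $\abs{(q,w^2)}\le\frac12\norm w_V^2$ for all $w$ in a subspace of $V$ of codimension at most $m$.
\end{Lemma}

\begin{proof}
Fix $\varrho$ with $\max\{2,p\}<\varrho<n/s$. We claim that $T=\br D^{-s}q\br D^{-s}$ satisfies the Schatten norm bound $\norm T_{S^\varrho}\le C\norm q_{W^{-t,p}}$ on $L^2(\R^n)$. By density we may assume $q\in C_c^\infty$.

Let $\Delta_0=\Pi_1$ and $\Delta_i=\Pi_{2^i}-\Pi_{2^{i-1}}$ for $i\ge1$. Put $q_{(i)}=\chi(2^{-i}D)q$, where $\chi\in C_c^\infty$ equals $1$ for $\abs\xi\le2$. If $i\ge j$, then $\Delta_iq\Delta_j=\Delta_iq_{(i)}\Delta_j$. The Kato--Seiler--Simon inequality $\norm{f(x)g(D)}_{S^\varrho}\le C\norm f_{L^\varrho}\norm g_{L^\varrho}$, valid for $\varrho\ge2$ \cite[Theorem 4.1]{Si05}, gives
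\[
\norm{\Delta_iT\Delta_j}_{S^\varrho}\le C2^{-s(i+j)}2^{jn/\varrho}\norm{q_{(i)}}_{L^\varrho}=C2^{-(i-j)(n/\varrho-s)}\beta_i,
\]
where $\beta_i=2^{i(n/\varrho-2s)}\norm{q_{(i)}}_{L^\varrho}$. As $n/\varrho-2s<0$, the embeddings
\[
W^{-t,p}\subset B^{-t}_{p,\max\{2,p\}}\subset B^{n/\varrho-2s}_{\varrho,\varrho}
\]
show that $\norm\beta_{\ell^\varrho}\le C\norm q_{W^{-t,p}}$. For fixed $l\ge0$ the operator $\sum_j\Delta_{j+l}T\Delta_j$ is an orthogonal direct sum, so its $S^\varrho$ norm is at most $C2^{-l(n/\varrho-s)}\norm\beta_{\ell^\varrho}$. We sum over $l$ and treat $i<j$ by taking adjoints. This proves the claim, and hence the embedding.

For any $\kappa>0$ the self-adjoint operator $T$ has at most $(CM/\kappa)^\varrho$ eigenvalues of modulus larger than $\kappa$. Thus $\abs{(q,w^2)}\le\kappa\norm w_s^2$ on a subspace of at most that codimension. It remains to choose $\kappa$ so that $\kappa\norm w_s^2\le\frac12\norm w_V^2$ on $V$.
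\end{proof}

\subsection{Weak solutions}

Shrinking $W_1,W_2$ decreases $\norm{\,\cdot\,}_*$. Until the end of Section \ref{sec:proofs} we may therefore assume that $W_1,W_2$ are balls and that $\overline W_1,\overline W_2,\overline\Omega$ are pairwise disjoint. Define
\[
L_q:V\to V^*,\quad L_qu=B_q(u,\,\cdot\,),\qquad\qquad K_j:\wH^s(W_j)\to V^*,\quad K_jf=-Af.
\]
If $u\in V$ and $f\in\wH^s(W_j)$, then $L_qu=K_jf$ means that $P_qf=f+u$. Recall the integral identity \cite[Lemma 2.7]{RS20}
\begin{equation}\label{eq:aless}
((\Lambda_{q_1}-\Lambda_{q_2})f_1,f_2)=(q_1-q_2,\,P_{q_1}f_1\,P_{q_2}f_2).
\end{equation}
Since the three closed sets are disjoint, it follows that whenever $u_j\in V$ and $L_{q_j}u_j=K_jf_j$,
\begin{equation}\label{eq:data}
\abs{(K_1f_1,u_2)-(K_2f_2,u_1)}=\abs{(q_1-q_2,u_1u_2)}\le\eps\norm{f_1}_s\norm{f_2}_s.
\end{equation}

The following observation will replace resolvent bounds.

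\begin{Lemma}\label{lem:solve}
Let $\fa$ be an inner product on $V$ that defines an equivalent norm, and let $q\in Z_0^{-s}(\R^n)$. Suppose that $(q,w^2)\ge-\frac12\norm w_\fa^2$ on a subspace of codimension at most $m$. Then for all $\Phi$ in a closed subspace of $V^*$ of codimension at most $m$ there is $z\in V$, depending linearly on $\Phi$, such that
\[
\fa(z,w)+(q,zw)=(\Phi,w)\quad(w\in V),\qquad\norm z_\fa\le2\sup_{\norm w_\fa\le1}\abs{(\Phi,w)}.
\]
\end{Lemma}

\begin{proof}
Write $(q,zw)=\fa(Qz,w)$, where $Q$ is bounded and self-adjoint. The spectral subspace $E$ of $Q$ for $(-\infty,-\frac12)$ meets the given subspace only in $0$, so $\dim E\le m$. On $E^\perp$ the operator $1+Q$ has an inverse of norm at most $2$. If $\Phi$ vanishes on $E$, apply this inverse to its Riesz representative.
\end{proof}

\section{Quantitative unique continuation and approximation}\label{sec:runge}

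In this section $W$ is one of the balls $W_j$, and $K=K_j$. Define $K^*:V\to\wH^s(W)$ by $(K^*w,f)_{H^s}=(Kf,w)$, so that $\norm{K^*w}_s=\norm{Aw}_{H^{-s}(W)}$.

\subsection{Propagation of smallness}

We use the standard quantitative form of analytic continuation, which follows from the two constants theorem (see also \cite{Ve99}). Let $\mathcal O\subset\mathbb C^d$ be open and connected, let $\mathcal K\subset\mathcal O$ be compact, and let $B\subset\mathcal O$ be a ball of $\R^d$. There are $C>0$ and $\theta\in(0,1)$ such that every holomorphic function $F$ on $\mathcal O$ satisfies
\begin{equation}\label{eq:ac}
\sup_{\mathcal K}\abs F\le C\norm F_{L^2(B)}^\theta\sup_{\mathcal O}\abs F^{1-\theta}.
\end{equation}

\begin{Proposition}\label{prop:ucp}
There is $C_0=C_0(n,s,\Omega,W)$ such that
\[
\norm{\Pi_Nw}_s\le e^{C_0N}\norm{K^*w}_s+e^{-N}\norm w_V,\qquad w\in V,\ N\ge1.
\]
\end{Proposition}

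\begin{proof}
Assume that $W$ is centered at $0$ and that $\norm w_V=1$. Put $\eta=\norm{K^*w}_s$ and $\lambda=n/2+s$. The exponent $\theta\in(0,1)$ may decrease from line to line.

\emph{Step 1: Adding a variable.} In $W$ the function $Aw$ is a fixed nonzero multiple of
\[
h(y)=\int_\Omega w(x)\abs{x-y}^{-2\lambda}\,dx.
\]
For $\zeta\in C_c^\infty(W)$ we have $\norm{\zeta h}_0^2\le\norm{\zeta h}_{-s}\norm{\zeta h}_s\le C\eta$. Also, $h$ extends holomorphically, with a uniform bound, to a fixed complex neighbourhood of $0$. By \eqref{eq:ac} and the Cauchy estimates, $\abs{\Delta^jh(y)}\le C^{j+1}(2j)!\,\eta^\theta$ for $y$ near $0$ and all $j\ge0$.

Let $(\lambda)_j$ denote the rising factorial. Direct differentiation gives
\[
\Delta^j\abs y^{-2\lambda}=4^j(\lambda)_j(s+1)_j\abs y^{-2\lambda-2j}.
\]
Hence, for small $y\in\R^n$ and $\mu\in\R$, the binomial series yields
\[
H(y,\mu):=\int_\Omega\frac{w(x)\,dx}{(\abs{x-y}^2+\mu)^\lambda}=\sum_{j\ge0}\frac{(-\mu)^j}{4^jj!\,(s+1)_j}\Delta^jh(y).
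\]
Since $(2j)!\le4^jj!\,(s+1)_j$, we obtain $\abs H\le C\eta^\theta$ in a fixed neighbourhood of $(0,0)$.

\emph{Step 2: Moments.} Let $\kappa=\frac12\min\{1,\dist(0,\Omega)^2\}$. The function
\[
F(a,b,c)=\int_\Omega w(x)(a\abs x^2+b\cdot x+c)^{-\lambda}\,dx
\]
is holomorphic and uniformly bounded on the convex open set of those $(a,b,c)\in\mathbb C^{1+n+1}$ for which $\operatorname{Re}(a\abs x^2+b\cdot x+c)>\kappa$ on $\overline\Omega$. This set contains $(1,0,0)$ and $(0,0,1)$. At real points near $(1,0,0)$,
\[
F(a,b,c)=a^{-\lambda}H\Bigl(-\frac b{2a},\frac ca-\frac{\abs b^2}{4a^2}\Bigr).
\]
Thus Step 1 and \eqref{eq:ac} give $\abs{F(0,b,1)}\le C\eta^\theta$ for $b$ in a fixed complex ball around $0$. For a real unit vector $\omega$ and small $z\in\mathbb C$,
\[
F(0,-z\omega,1)=\sum_{j\ge0}\frac{(\lambda)_j}{j!}z^j\int_\Omega w(x)(\omega\cdot x)^j\,dx.
\]
As $(\lambda)_j/j!\ge2^{-j}$, the Cauchy estimates imply $\abs{\int w(x)(\omega\cdot x)^j\,dx}\le C^{j+1}\eta^\theta$. Summing the exponential series gives $\abs{\hat w(\xi)}\le Ce^{C\abs\xi}\eta^\theta$. Consequently, for a suitable $C_0$,
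\[
\norm{\Pi_Nw}_s\le e^{CN}\eta^\theta=(e^{C_0N}\eta)^\theta(e^{-N})^{1-\theta}\le e^{C_0N}\eta+e^{-N}.\qedhere
\]
\end{proof}

\subsection{Approximation}

Fix a constant $C_0$ that works for both balls. For $N\ge1$ put
\[
\tau=e^{(C_0+1)N},\qquad\fa(w,w')=(w,w')_V+\tau^2(K^*w,K^*w')_{H^s}.
\]
We write $\fa_j$ for this form when $K=K_j$. Proposition \ref{prop:ucp} says that
\begin{equation}\label{eq:low}
\norm{\Pi_Nw}_s\le2e^{-N}\norm w_\fa.
\end{equation}
We measure the high frequency part of $\Phi\in V^*$ by
\[
[\Phi]=\inf\{\norm{(1-\Pi_N)F}_{-s}+e^{-N}\norm F_{-s}\,;\,F\in H^{-s}(\R^n),\ F|_V=\Phi\}.
\]
By \eqref{eq:low} and the Hahn--Banach theorem,
\begin{equation}\label{eq:bracket}
\abs{(\Phi,w)}\le C[\Phi]\norm w_\fa,\qquad[\Phi]\le C\norm\Phi_{V^*}.
\end{equation}

\begin{Proposition}\label{prop:runge}
Let $q\in Z_0^{-s}(\R^n)$, and suppose that $(q,w^2)\ge-\frac12\norm w_\fa^2$ on a subspace of $V$ of codimension at most $m$. For all $\Phi$ in a closed subspace of $V^*$ of codimension at most $m$ there are $z\in V$ and $f\in\wH^s(W)$, depending linearly on $\Phi$, such that
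\[
\Phi+L_qz=Kf,\qquad\norm z_\fa\le C[\Phi],\qquad\norm f_s\le C\tau[\Phi].
\]
The constant $C$ is independent of $q$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{lem:solve} to $-\Phi$, put $f=-\tau^2K^*z$, and use \eqref{eq:bracket}.
\end{proof}

With $\Phi=L_qv$, the proposition corrects $v$ to an exact solution $v+z$ of $L_q(v+z)=Kf$.

\section{Localized test functions}\label{sec:test}

We now construct the functions $v$ to which Proposition \ref{prop:runge} will be applied in the scale-invariant case. We work at unit scale in a domain $\mathcal U$, which will later be $N\Omega$. Fix a real even Schwartz function $\psi\ne0$ with $\Pi_1\psi=\psi$, and write $\psi_y=\psi(\,\cdot-y)$.

\begin{Lemma}\label{lem:test}
Let $n>2s$, $0\le t<s$ and $p=\frac n{2s-t}$. Let $\mathcal U\subset\R^n$ be bounded and open, and put $d(y)=\dist(y,\R^n\setminus\mathcal U)$. There are functions $v_y\in\wH^s(\mathcal U)$, depending continuously on $y\in\R^n$, with the following properties. All constants are independent of $\mathcal U$.
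\begin{itemize}
\item[(a)] $\norm{v_y}_s\le C$, and $Av_y=F_y$ in $\mathcal U$ for some $F_y=\Pi_1F_y$ with $\norm{F_y}_{-s}\le C$.
\item[(b)] $\int_{\R^n}\abs{(F,v_y)}^2\,dy\le C\norm F_{-s}^2$ for all $F\in H^{-s}(\R^n)$.
\item[(c)] For each $q\in W^{-t,p}(\R^n)$ there is a function $b$ with $\norm b_{L^p}+\norm b_{L^\infty}\le C\norm q_{W^{-t,p}}$ and
\[
\norm{qv_y}_{-s}\le b(y),\qquad\abs{(q,\psi_y^2-v_y^2)}\le b(y)\br{d(y)}^{-2}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Fix a smooth, even, positive function $a$ with $a(\xi)=\abs\xi^{2s}$ for $\abs\xi\ge1$. Then $(a(D)u,v)$ is an inner product equivalent to that of $H^s(\R^n)$. Let $\mathcal P$ be the corresponding orthogonal projection onto $\wH^s(\mathcal U)$, and set $v_y=\mathcal P\psi_y$. Since $a(D)v_y=a(D)\psi_y$ in $\mathcal U$, part (a) holds with
\[
F_y=a(D)\psi_y+(A-a(D))v_y.
\]
Part (b) follows from $(F,v_y)=(\psi*\mathcal P'F)(y)$, where the transpose $\mathcal P'$ is uniformly bounded on $H^{-s}$.

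For (c) we use a weighted estimate of Combes--Thomas type \cite{CT73}. Let $\omega=\omega_y=(1+\kappa^2\abs{x-y}^2)^n$ with $0<\kappa<1$. Since $\omega$ is a polynomial, the Leibniz rule on the Fourier side gives
\[
\omega\,a(D)\,\omega^{-1}=a(D)+R,\qquad R=\sum_{0<\abs\beta\le2n}\frac{i^{\abs\beta}}{\beta!}(\partial^\beta a)(D)\circ\frac{\partial^\beta\omega}\omega.
\]
The functions $\partial^\beta\omega/\omega$ in this sum are $O(\kappa)$ in $C^1(\R^n)$, so $\norm R_{H^s\to H^{-s}}\le C\kappa$. Let $u$ be a Schwartz function and $v=\mathcal Pu$. Then $\omega^2v\in\wH^s(\mathcal U)$, and therefore
\[
0=(a(D)(v-u),\omega^2v)=((a(D)+R)(\omega v-\omega u),\omega v).
\]
Fixing $\kappa$ small, we conclude that $\norm{\omega_y\mathcal Pu}_s\le C\norm{\omega_yu}_s$.

Let $\chi\in C_c^\infty(B(0,1))$ equal $1$ near $0$. If $d(y)\ge1$, put $\chi_y=\chi((\,\cdot-y)/d(y))$. Then $\chi_y\psi_y\in\wH^s(\mathcal U)$, so $v_y-\psi_y=(\mathcal P-1)((1-\chi_y)\psi_y)$. The weighted estimate and the rapid decay of $\psi$ now show that, for all $y$,
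\begin{equation}\label{eq:weighted}
\norm{\omega_yv_y}_s\le C,\qquad\norm{\omega_y(v_y-\psi_y)}_s\le C\br{d(y)}^{-2}.
\end{equation}

Let $\zeta_k=\zeta(\,\cdot-k)$, $k\in\Z^n$, be a partition of unity with $\zeta\in C_c^\infty$, and put $\beta_k=\norm{\zeta_kq}_{W^{-t,p}}$. The localization principle \cite[Theorem 2.4.7]{Tr92} gives $\norm\beta_{\ell^p}\le C\norm q_{W^{-t,p}}$. By the embedding in Lemma \ref{lem:index},
\[
\norm{\omega_y^{-1}q}_{Z^{-s}(\R^n)}\le C\sum_k\br{y-k}^{-2n}\beta_k.
\]
As a function of $y$, the right hand side has norm at most $C\norm\beta_{\ell^p}$ in $L^p\cap L^\infty$. By \eqref{eq:weighted} and the factorization $\psi_y^2-v_y^2=(\psi_y-v_y)(\psi_y+v_y)$, a constant multiple of it serves as $b$.
\end{proof}

\section{Proofs of Theorems \ref{thm:critical}, \ref{thm:positive} and \ref{thm:sub}}\label{sec:proofs}

Write $g=q_1-q_2$. In each proof $N$ will eventually be a small multiple of $\abs{\log\eps}$. We may assume that $\eps$ is small, since otherwise the estimates follow from the a priori bounds. We begin with the subcritical case, where there are no exceptional modes.

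\subsection{Proof of Theorem \ref{thm:sub}}

By \eqref{eq:low},
\[
\norm w_{s-\delta}\le\norm{\Pi_Nw}_s+N^{-\delta}\norm w_s\le CN^{-\delta}\norm w_{\fa_j},\qquad w\in V.
\]
Hence $\abs{(q_j,w^2)}\le CMN^{-2\delta}\norm w_{\fa_j}^2$, and for large $N$ Proposition \ref{prop:runge} applies with $m=0$. Let $v_1,v_2\in C_c^\infty(\Omega)$ satisfy $\norm{v_j}_s=1$. Taking $\Phi=L_{q_j}v_j$, we obtain $u_j=v_j+z_j$ with
\[
L_{q_j}u_j=K_jf_j,\qquad\norm{f_j}_s\le C\tau,\qquad\norm{z_j}_{s-\delta}\le CN^{-\delta}.
\]
By \eqref{eq:data} and the a priori bound,
\[
\abs{(g,v_1v_2)}=\abs{(g,u_1u_2)-(g,z_1u_2)-(g,v_1z_2)}\le C\tau^2\eps+CN^{-\delta}.
\]
Choosing $N$ so that $\tau^2=\eps^{-1/2}$ proves \eqref{eq:sub}.\qed

\subsection{Proof of Theorem \ref{thm:critical}}

Both parts of the theorem follow from one inequality.

\begin{Proposition}\label{prop:key}
Under the assumptions for \eqref{eq:main}, one has for all $N\ge1$
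\[
\norm g_{W^{-t-r,p}(\Omega)}\le Ce^{CN}\eps+CN^{-r}\norm g_{W^{-t,p}(\Omega)}.
\]
\end{Proposition}

\begin{proof}
We may assume that $\mu=\norm g_{W^{-t,p}(\Omega)}>0$. Choose $q_0$ with $\norm{q_0}_{W^{-t,p}(\R^n)}\le2$ and $\mu q_0=g$ in $\Omega$. For $v\in V$ let
\[
\Theta(v)=[Av]+[q_0v]+[q_1v]+[q_2v].
\]
This is a seminorm, and $\Theta(v)\le C\norm v_V$ by \eqref{eq:bracket} and Lemma \ref{lem:index}. Let $m$ be the number given by that lemma.

\emph{Step 1: An estimate up to bounded rank.} We claim that there is an orthogonal projection $\pi$ in $V$, of rank at most $4m$, such that
\begin{equation}\label{eq:rank}
\abs{(q_0,v^2)}\le C\bigl(\tau^2\eps\mu^{-1}\norm v_V^2+\Theta(v)^2+\norm{\pi v}_V^2\bigr),\qquad v\in V.
\end{equation}
By Proposition \ref{prop:runge} there is a closed subspace $V'\subset V$ of codimension at most $2m$ such that, for $v\in V'$ and $j=1,2$, we can find $u_j=v+z_j$ with
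\[
L_{q_j}u_j=K_jf_j,\qquad\norm{z_j}_{\fa_j}\le C\Theta(v),\qquad\norm{f_j}_s\le C\tau\norm v_V.
\]
We have
\[
(q_0,v^2)=\mu^{-1}(g,u_1u_2)-(q_0v,z_1)-(q_0v,z_2)-(q_0,z_1z_2).
\]
The first term is estimated by \eqref{eq:data}. The other three are $O(\Theta(v)^2)$, by \eqref{eq:bracket} and the boundedness of $q_0$ in $Z^{-s}$. So \eqref{eq:rank} holds on $V'$ without the last term.

Let $Y$ be the orthogonal complement of $V'$, write $(q_0,uv)=(Q_0u,v)_V$, and let $\pi$ be the orthogonal projection onto $Y+Q_0Y$. If $v=v'+v''$ with $v'\in V'$ and $v''\in Y$, then $\norm{v''}_V\le\norm{\pi v}_V$ and
\[
(q_0,v^2)=(q_0,(v')^2)+2(Q_0v'',\pi v)_V-(q_0,(v'')^2).
\]
Since $\Theta(v')\le\Theta(v)+C\norm{\pi v}_V$, this proves \eqref{eq:rank}.

\emph{Step 2: Rescaling.} Put $\mathcal U=N\Omega$. We rescale potentials, functions and sources by
\[
\tilde q(x)=N^{-2s}q(x/N),\qquad\tilde v(x)=N^{s-n/2}v(x/N),\qquad\tilde F(x)=N^{-s-n/2}F(x/N).
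\]
This preserves $(Av,v)$ and $(q,v^2)$, and it takes the sources $Av$ and $qv$ to $A\tilde v$ and $\tilde q\tilde v$. Because $n/p=2s-t$, the Mikhlin multiplier theorem gives
\[
\norm{\tilde q_j}_{W^{-t,p}}=\norm{(N^2+\abs D^2)^{-t/2}q_j}_{L^p}\le C,\qquad j=0,1,2.
\]
Also $\norm{\tilde F}_{-s}=\norm{(N^2+\abs D^2)^{-s/2}F}_{L^2}$, so that
\begin{equation}\label{eq:scaled}
[F]\le C\norm{(1-\Pi_1)\tilde F}_{-s}+N^se^{-N}\norm{\tilde F}_{-s}.
\end{equation}

Let $v_y$ be as in Lemma \ref{lem:test}, and let $b$ be the sum of the functions given by part (c) for $\tilde q_0,\tilde q_1,\tilde q_2$. Thus $b$ is bounded in $L^p\cap L^\infty$. We apply \eqref{eq:rank} to the function $v\in V$ with $\tilde v=v_y$. By \eqref{eq:scaled} and parts (a) and (c),
\[
\norm v_V\le C,\qquad\Theta(v)\le CN^se^{-N}+Cb(y).
\]
If $\{e_i\}$ is an orthonormal basis of the range of $\pi$, then $\norm{A\tilde e_i}_{-s}\le1$ and
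\[
\norm{\pi v}_V^2=\sum_i\abs{(A\tilde e_i,v_y)}^2=:b_1(y).
\]
By parts (a) and (b), $\norm{b_1}_{L^1}+\norm{b_1}_{L^\infty}\le Cm$. Using (c) to replace $v_y^2$ by $\psi_y^2$, we arrive at
\begin{equation}\label{eq:avg}
\abs{(\tilde q_0,\psi_y^2)}\le C\bigl(b(y)\br{d(y)}^{-2}+b(y)^2+b_1(y)+\eta\,1_{\mathcal U}(y)\bigr),
\end{equation}
where $\eta=\tau^2\eps\mu^{-1}+N^{2s}e^{-2N}$. The factor $1_{\mathcal U}$ may be inserted because $d(y)=0$ for $y\notin\mathcal U$, and then (a) and (c) alone bound the left hand side by $Cb(y)$.

\emph{Step 3: Duality.} Let $\alpha=t+r$ and $\nu=\frac n{2s+r}$. The assumptions on $r$ give
\[
0<\alpha<2,\qquad\nu>1,\qquad2\nu\ge p,\qquad\frac n{\nu'}=\frac n{p'}-\alpha.
\]
In particular $\norm{b^2+b_1}_{L^\nu}\le C$. Let $\varphi\in C_c^\infty(\Omega)$ with $\norm\varphi_{W^{\alpha,p'}}\le1$, and put $\varphi_N(x)=N^{\alpha-n/p'}\varphi(x/N)$. Then
\[
(q_0,\varphi)=N^{-r}(\tilde q_0,\varphi_N),\qquad\norm{\abs D^\alpha\varphi_N}_{L^{p'}}\le C.
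\]
Lemma \ref{lem:layer} gives $\norm{\varphi_N}_{L^{p'}(\{d\le R\})}\le CR^\alpha$ for all $R>0$. Summing over dyadic $R\ge1$, and using the Sobolev inequality for the second term below, we get
\begin{equation}\label{eq:phi}
\norm{\br d^{-2}\varphi_N}_{L^{p'}}+\norm{\varphi_N}_{L^{\nu'}}\le C.
\end{equation}

Choose an even $\chi\in C_c^\infty$ that equals $1$ near $0$ and is supported where the Fourier transform of $\psi^2$ does not vanish. Since $\alpha\ge t$, we have $\norm{(1-\chi(D))\varphi_N}_{W^{t,p'}}\le C$, and so
\[
\abs{(\tilde q_0,(1-\chi(D))\varphi_N)}\le C.
\]
Moreover $\chi(D)\varphi_N=\psi^2*\phi$, where $\phi$ is the convolution of $\varphi_N$ with a fixed Schwartz function. Since $d$ is $1$-Lipschitz, $\phi$ also satisfies \eqref{eq:phi}. By \eqref{eq:avg} and H\"older's inequality,
\[
\abs{(\tilde q_0,\chi(D)\varphi_N)}=\Bigl|\int(\tilde q_0,\psi_y^2)\phi(y)\,dy\Bigr|\le C\bigl(\norm b_{L^p}+\norm{b^2+b_1}_{L^\nu}+\eta\abs{\mathcal U}^{1/\nu}\bigr).
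\]
Here $\abs{\mathcal U}^{1/\nu}=CN^{2s+r}$. Altogether,
\[
\abs{(g,\varphi)}=\mu\abs{(q_0,\varphi)}\le C\mu(N^{-r}+N^{2s}\eta)\le C\mu N^{-r}+CN^{2s}\tau^2\eps,
\]
and \eqref{eq:dual} completes the proof.
\end{proof}

Since $\norm g_{W^{-t,p}(\Omega)}\le2M$, the choice $N=c\abs{\log\eps}$ with $c$ small gives \eqref{eq:main}.

To prove \eqref{eq:main2}, recall that a bounded Lipschitz domain has a single extension operator that is bounded on all the spaces $W^{\alpha,p}$, $\alpha\in\R$ \cite{Ry99}. Splitting the extension of $g$ at frequency $R\ge1$, we find
\[
\norm g_{W^{-t,p}(\Omega)}\le CR^r\norm g_{W^{-t-r,p}(\Omega)}+CR^{-\delta}\norm g_{W^{-t+\delta,p}(\Omega)}.
\]
Insert Proposition \ref{prop:key} with $N=C_1R$. If $C_1$ is large, the term $CC_1^{-r}\norm g_{W^{-t,p}(\Omega)}$ can be absorbed on the left, and we obtain
\[
\norm g_{W^{-t,p}(\Omega)}\le Ce^{CR}\eps+CMR^{-\delta}.
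\]
Taking $R=c\abs{\log\eps}$ finishes the proof of Theorem \ref{thm:critical}.\qed

\subsection{Proof of Theorem \ref{thm:positive}}

Now $q_j$ is not uniformly bounded in $Z^{-s}$. We therefore include $q_j^+$ in the energy, and arrange the argument so that each corrector is paired only with its own potential. Note that $\norm{q_j}_{L^p}\le C$. Let $m$ be given by Lemma \ref{lem:index} for $q_j^-$, with $t=0$. Choose $N$ so that $\tau^2\eps=e^{-N}$, and put
\[
\rho=\sum_{j=1}^2\min\{\abs{q_j},N^{-2s}q_j^2\},\qquad\Xi(v)^2=\norm{(1-\Pi_N)v}_s^2+\int\rho v^2\,dx.
\]
Since $1<p\le2$, we have $\norm\rho_{L^1}\le CN^{-2s(p-1)}$.

\emph{Step 1: Solutions with band-limited sources.} Consider the inner products
\[
\fb_j(w,w')=(w,w')_V+N^{2s}(\Pi_Nw,w')+\int q_j^+ww'\,dx.
\]
By the Sobolev inequality and the bound for $q_j^-$,
\[
N^{2s}\norm w_0^2+\int\abs{q_j}w^2\,dx\le C\norm w_{\fb_j}^2.
\]
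For $v\in V$ let $\Phi_j=(1-\Pi_N)Av+q_jv$. Applying the Cauchy--Schwarz inequality separately on $\{\abs{q_j}\le N^{2s}\}$ and on its complement, we see that $\abs{(\Phi_j,w)}\le C\Xi(v)\norm w_{\fb_j}$. We use Lemma \ref{lem:solve} with the inner product $\fb_j$ and the potential $-q_j^-$. For $v$ in a subspace of codimension at most $2m$ it gives $z_1,z_2$, linear in $v$, with
\begin{equation}\label{eq:zj}
L_{q_j}z_j+N^{2s}\Pi_Nz_j=-\Phi_j,\qquad\norm{z_j}_{\fb_j}\le C\Xi(v).
\end{equation}
Then $u_j=v+z_j$ satisfies
\[
L_{q_j}u_j=F_j:=\Pi_N(Av-N^{2s}z_j),\qquad\norm{u_j}_s+\norm{F_j}_{-s}\le CN^s(\norm v_s+\Xi(v)).
\]
Testing \eqref{eq:zj} with $v$ gives $(\Pi_N(A+N^{2s})v,z_j)=-(\Phi_j,v+z_j)$. Hence
\begin{equation}\label{eq:green}
\begin{split}
(F_1,u_2)-(F_2,u_1)&=(\Pi_N(A+N^{2s})v,z_2-z_1)\\
&=(g,v^2)+(\Phi_1,z_1)-(\Phi_2,z_2)=(g,v^2)+O(\Xi(v)^2).
\end{split}
\end{equation}

\emph{Step 2: Using the data.} Proposition \ref{prop:runge} with $q=0$ and $\Phi=F_j$ gives $f_j$, linear in $v$, such that
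\[
K_jf_j=F_j+E_j,\qquad\norm{E_j}_{V^*}\le Ce^{-N}\norm{F_j}_{-s},\qquad\norm{f_j}_s\le C\tau\norm{F_j}_{-s}.
\]
Since $q_j\ge-q_j^-$, Lemma \ref{lem:solve} also applies to $q_j$ with the inner product of $V$. After imposing at most $2m$ further linear conditions on $v$, we can thus solve $L_{q_j}z_j'=E_j$ with $\norm{z_j'}_V\le2\norm{E_j}_{V^*}$. Now $L_{q_j}(u_j+z_j')=K_jf_j$, and \eqref{eq:data} reads
\[
\abs{(F_1+E_1,u_2+z_2')-(F_2+E_2,u_1+z_1')}\le\eps\norm{f_1}_s\norm{f_2}_s.
\]
So the left hand side of \eqref{eq:green} is at most $CN^{2s}e^{-N}(\norm v_s+\Xi(v))^2$ in absolute value. We conclude that
\begin{equation}\label{eq:form}
\abs{(g,v^2)}\le C\bigl(\Xi(v)^2+e^{-N/2}\norm v_s^2\bigr)
\end{equation}
on a subspace of $V$ of codimension at most $4m$.

\emph{Step 3: Counting cubes.} Fix $0<\gamma<1$ and put $h=N^{-\gamma}$. Choose $\zeta\in C_c^\infty((-1,1)^n)$ with $\sum_{k\in\Z^n}\zeta(x-k)^2=1$. Let $\zeta_k(x)=\zeta(x/h-k)$, and let $I$ be the set of $k$ for which $\zeta_k$ is supported in $\Omega$.

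Let $k$ range over the elements of $I$ in one residue class modulo $2\Z^n$. These $\zeta_k$ have disjoint supports, so every $v$ in their span satisfies $\norm v_l\le C_lh^{-l}\norm v_0$ for all integers $l\ge0$. Taking $l$ large, we obtain
\[
\norm{(1-\Pi_N)v}_s^2+e^{-N/2}\norm v_s^2\le CN^{-1}\norm v_0^2.
\]
By \eqref{eq:form}, the inequality
\begin{equation}\label{eq:diag}
\Bigl|\int gv^2\,dx\Bigr|\le C_1\int(\rho+N^{-1})v^2\,dx
\end{equation}
holds on a subspace of codimension at most $4m$ in the span. Both integrals are diagonal quadratic forms in the basis $\{\zeta_k\}$. If $4m+1$ of the $\zeta_k$ violated \eqref{eq:diag} with the same sign of $\int g\zeta_k^2$, then so would all their nontrivial linear combinations, which is impossible. Thus at most $8m$ of them violate \eqref{eq:diag}. For those we use H\"older's inequality, $\abs{\int g\zeta_k^2}\le Ch^{n/p'}$. Summing over the $2^n$ residue classes, and noting that $n/p'\ge2s(p-1)$, we get
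\[
\sum_{k\in I}\Bigl|\int g\zeta_k^2\,dx\Bigr|\le C\bigl(\norm\rho_{L^1}+N^{-1}+h^{n/p'}\bigr)\le Ch^{\min\{1,2s(p-1)\}}.
\]

Finally, let $\varphi\in C_c^\infty(\Omega)$ with $\norm{\nabla\varphi}_{L^\infty}\le1$. Then $\abs\varphi\le C$, and $\abs{\varphi(hk)}\le Ch$ for $k\notin I$. It follows that $\norm{\varphi-\sum_{k\in I}\varphi(hk)\zeta_k^2}_{L^\infty}\le Ch$, and hence
\[
\abs{(g,\varphi)}\le CN^{-\gamma\min\{1,2s(p-1)\}}.
\]
As $\gamma<1$ was arbitrary and $N$ is proportional to $\abs{\log\eps}$, the theorem follows.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section $W_1=W_2=\Omega_e$. We use the formula
\[
(Au,v)=c_{n,s}\iint\frac{(u(x)-u(y))(v(x)-v(y))}{\abs{x-y}^{n+2s}}\,dx\,dy.
\]

\subsection{Optimality of the exponents}

We show that the DN map hardly depends on the phase of a suitable oscillation. The argument uses a complex deformation of the coordinates, an idea from the theory of resonances \cite{Hu86}.

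After a translation and a dilation, which only affect constants, we may assume that $[-1,1]^n\subset\Omega$. Write $x=(x_1,x')$ and $\ell(x)=\artanh x_1$. Fix a nonzero function $0\le\beta\in C_c^\infty((-1,1)^{n-1})$, with $\beta=1$ if $n=1$. For small $z\in\mathbb C$ define
\[
b_z(x)=\beta(x')e^{-\cosh^2(\ell(x)+z)}=\beta(x')\exp\Bigl(-\frac{(\cosh z+x_1\sinh z)^2}{1-x_1^2}\Bigr),\qquad\abs{x_1}<1,
\]
and $b_z=0$ elsewhere. These functions are smooth, vanish to infinite order at $x_1=\pm1$, and are holomorphic in $z$ with values in $C^1(\R^n)$. For $k\ge1$, $\vartheta\in\R$ and $0<a\le a_0k^s$, where $a_0$ is a small constant, put
\[
q^\vartheta=a\,b_0\cos(k\ell+\vartheta)\in C_c^\infty(\Omega).
\]

\emph{Step 1: Norms.} Let $b\in C^1(\R^n)$ be supported in the cube. Multiplication by $be^{ik\ell}$ is bounded on $L^2$. Since $ike^{ik\ell}=(1-x_1^2)\partial_1e^{ik\ell}$, an integration by parts shows that it maps $H^1$ to $H^{-1}$ with norm at most $Ck^{-1}\norm b_{C^1}$. By interpolation,
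\begin{equation}\label{eq:osc}
\norm{b\cos(k\ell+\vartheta)}_{Z^{-\alpha}(\R^n)}\le Ck^{-\alpha}\norm b_{C^1},\qquad0\le\alpha\le1.
\end{equation}
In the same way $\norm{q^\vartheta}_{W^{\alpha,p}}\le C_\alpha ak^\alpha$ for $\alpha\ge-1$, first for integers and then by interpolation. If $a_0$ is small, then $B_{q^\vartheta}$ is coercive on $V$ by \eqref{eq:osc}, so \eqref{eq:eig} holds.

Choose $\varphi\in C_c^\infty((-1,1)^n)$ with $\int b_0\varphi^2>0$. For large $k$ we have $(q^0,\varphi^2\cos k\ell)\ge ca$. Since $q^\pi=-q^0$, this gives
\begin{equation}\label{eq:lower}
\norm{q^0-q^\pi}_{Z^{-s}(\Omega)}\ge cak^{-s},\qquad\norm{q^0-q^\pi}_{W^{-\alpha,p}(\Omega)}\ge c_\alpha ak^{-\alpha}\quad(\alpha\ge0).
\end{equation}

\emph{Step 2: Deformation.} Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near the cube, and set
\[
\gamma_z(x)=x+\zeta(x)\Bigl(\frac{x_1+\tanh z}{1+x_1\tanh z}-x_1\Bigr)e_1,\qquad J_z=\det D\gamma_z.
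\]
Let $\Gamma_z(x,y)$ be the sum of the squares of the components of $\gamma_z(x)-\gamma_z(y)$. Uniformly in $x$ and $y$, we have $\Gamma_z=\abs{x-y}^2(1+O(\abs z))$ and $J_z=1+O(\abs z)$. On complex valued $H^s(\R^n)$ consider the bilinear form
\begin{align*}
\mathcal B_{z,\vartheta}(u,v)&=c_{n,s}\iint\frac{(u(x)-u(y))(v(x)-v(y))}{\Gamma_z(x,y)^{n/2+s}}J_z(x)J_z(y)\,dx\,dy\\
&\quad+a\int J_zb_z\cos(k\ell+\vartheta)\,uv\,dx.
\end{align*}
Fix $z_0>0$ and $a_0$ small. By \eqref{eq:osc}, for $\abs z<2z_0$ this form is bounded, is holomorphic in $z$, and satisfies $\operatorname{Re}\mathcal B_{z,\vartheta}(v,\bar v)\ge\frac12\norm v_V^2$ on $V$. The bounds are uniform in $k$ and $\vartheta$.

Let $f_1,f_2\in C_c^\infty(\Omega_e)$ have unit $H^s$ norm. Let $u\in f_1+V$ solve $\mathcal B_{z,\vartheta}(u,\,\cdot\,)=0$ on $V$, and put $\Psi(z,\vartheta)=\mathcal B_{z,\vartheta}(u,f_2)$. Then $\abs\Psi\le C$, and $\Psi$ is holomorphic in $z$ and smooth and $2\pi$-periodic in $\vartheta$. Moreover $\Psi(0,\vartheta)=(\Lambda_{q^\vartheta}f_1,f_2)$.

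For small real $z$, the map $\gamma_z$ is a diffeomorphism of $\R^n$ that equals the identity outside a compact subset of $\Omega$. It preserves the cube, and $\ell\circ\gamma_z=\ell+z$ in its interior. A change of variables gives
\[
B_{q^\vartheta}(u,v)=\mathcal B_{z,\vartheta+kz}(u\circ\gamma_z,v\circ\gamma_z).
\]
Composition with $\gamma_z$ preserves $V$ and fixes $f_1,f_2$. Therefore $\Psi(0,\vartheta)=\Psi(z,\vartheta+kz)$. For the Fourier coefficients in $\vartheta$ this says that
\[
\Psi_l(0)=e^{ilkz}\Psi_l(z),\qquad l\in\Z.
\]
By analyticity this identity holds for all $\abs z<2z_0$. Taking $z=\pm iz_0$, we get $\abs{\Psi_l(0)}\le Ce^{-\abs lkz_0}$. Summation over $l\ne0$ yields
\[
\norm{\Lambda_{q^0}-\Lambda_{q^\pi}}_*\le Ce^{-kz_0}.
\]

We now take $a=a_0k^t$ for \eqref{eq:main}, $a=a_0k^{t-\delta}$ for \eqref{eq:main2}, and $a=a_0k^{s-\delta}$ for \eqref{eq:sub}. If $a_0$ is small, then $q^0$ and $q^\pi$ satisfy the a priori bounds by Step 1. Together with \eqref{eq:lower} this proves part (a).\qed

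\subsection{Optimality of the a priori bounds}

We first reduce convergence of DN maps in norm to convergence of their quadratic forms.

\begin{Lemma}\label{lem:conv}
Let $q_k,q_*\in C_c^\infty(\Omega)$ satisfy \eqref{eq:eig} and be supported in a fixed compact subset of $\Omega$. Suppose that for all $f\in C_c^\infty(\Omega_e)$,
\[
\norm{P_{q_k}f-f}_{L^1}\le C\norm f_s\qquad\text{and}\qquad(\Lambda_{q_k}f,f)\to(\Lambda_{q_*}f,f).
\]
Then $\norm{\Lambda_{q_k}-\Lambda_{q_*}}_*\to0$.
\end{Lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near the compact set. By interior regularity for the equation $Au=0$, the map $Sf=\zeta P_0f$ is bounded from $\wH^s(\Omega_e)$ to every $H^l(\R^n)$. Hence it is compact into $H^{n+2}$. For $q=q_k$ or $q=q_*$, the identity \eqref{eq:aless} and the equation for $P_qf_1$ give
\[
\abs{((\Lambda_q-\Lambda_0)f_1,f_2)}=\abs{(qP_qf_1,Sf_2)}=\abs{(P_qf_1,ASf_2)}\le C\norm{f_1}_s\norm{Sf_2}_{n+2}.
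\]
The symmetric forms $\Lambda_{q_k}-\Lambda_{q_*}$ on $\wH^s(\Omega_e)$ satisfy the same bound. Since $S$ is compact, they are uniformly small whenever one argument is orthogonal to a sufficiently large finite dimensional subspace. On that subspace they tend to zero, by polarization and density.
\end{proof}

If $B_q$ is positive definite on $V$, then $(\Lambda_qf,f)$ is the minimum of $B_q(u,u)$ over $u\in f+V$. For $q\in C_c^\infty(\Omega)$ and $f\in C_c^\infty(\Omega_e)$ this minimum is at most $B_q(f,f)\le\norm f_s^2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b), class (i)]
Fix a nonzero $b\in C_c^\infty(\Omega)$ with small $C^1$ norm, and let
\[
q_k=k^sb\cos kx_1,\qquad q_*=-b^2/2.
\]
As in Step 1 above, $q_k$ is uniformly small in $W^{-s,n/s}$ and in $Z^{-s}$. Thus the potentials lie in the class and their forms are uniformly coercive on $V$. Clearly $q_k\to0$ in $\mathcal D'$.

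The operators $R_ku=k^{-2s}q_ku$ are uniformly bounded from $H^s(\R^n)$ to $V$. For $u\in C_c^\infty$, the Fourier transform shows that $\norm{AR_ku-q_ku}_{-s}=O(1/k)$. By density, $AR_ku-q_ku\to0$ in $H^{-s}$ for every $u\in H^s$. Also $q_kR_ku=b^2u\cos^2kx_1$ converges to $-q_*u$ weakly in $L^2$, with supports in a fixed compact set, and hence strongly in $H^{-s}$. It follows that
\[
(A+q_k)(u-R_ku)\to(A+q_*)u\qquad\text{in }H^{-s}(\R^n).
\]
Take $u=P_{q_*}f$ with $f\in C_c^\infty(\Omega_e)$. By uniform coercivity, $P_{q_k}f=u-R_ku+o(1)$ in $H^s$. Since $(AR_ku,f)=(q_ku,f)+o(1)=o(1)$, we obtain
\[
(\Lambda_{q_k}f,f)=(AP_{q_k}f,f)\to(Au,f)=(\Lambda_{q_*}f,f).
\]
The $L^1$ bound in Lemma \ref{lem:conv} follows from coercivity, and the lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b), classes (ii) and (iii)]
We use many small, almost resonant wells. Their total mass tends to zero, but they leave a potential behind in the limit, much as small holes do in \cite{CM97}.

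\emph{Step 1: Construction.} Let $G=A^{-1}$ be convolution with the Riesz kernel $G(x)=c\abs x^{2s-n}$. To $0\le\mu\in C_c^\infty(\Omega)$ we associate
\[
U=1+G\mu,\qquad q=-\mu/U.
\]
Then $(A+q)U=0$, and we have the ground state representation (compare \cite{FLS08})
\begin{equation}\label{eq:gs}
B_q(Uw,Uw)=c_{n,s}\iint\frac{(w(x)-w(y))^2}{\abs{x-y}^{n+2s}}U(x)U(y)\,dx\,dy,\qquad w\in H^s(\R^n).
\end{equation}
It is obtained by testing the equation for $U$ with $Uw^2$ and subtracting the result from $B_q(Uw,Uw)$. In particular $B_q$ is positive definite and \eqref{eq:eig} holds.

Fix a small nonzero function $0\le\mu_*\in C_c^\infty(\Omega)$, and fix $0\le\rho\in C_c^\infty(B(0,1))$ with integral $1$. For large $k$, let $y_1,y_2,\dots$ be the finitely many points of $k^{-1}\Z^n$ at which $\mu_*>0$. Set
\[
\alpha_i=k^{-n}\mu_*(y_i),\quad h_i=2^{-i}k^{-2},\quad\rho_i=h_i^{-n}\rho\Bigl(\frac{\,\cdot-y_i}{h_i}\Bigr),\quad\mu_k=\sum_i\alpha_i\rho_i.
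\]
Let $(U_k,q_k)$ and $(U_*,q_*)$ be associated to $\mu_k$ and $\mu_*$. The balls $B(y_i,h_i)$ are disjoint, and on the $i$th one $U_k\ge c\alpha_ih_i^{2s-n}$. Hence
\[
\abs{q_k}\le C\sum_ih_i^{-2s}1_{B(y_i,h_i)},\qquad C=C(n,s).
\]
As the radii decrease geometrically, $\norm{q_k}_{L^{n/2s,\infty}}\le M_0(n,s)$, and $q_k\to0$ in $L^p$ for every $p<\frac n{2s}$. On the other hand $q_*$ is small and nonzero. It remains to check the hypotheses of Lemma \ref{lem:conv}. Note that $\mu_k\to\mu_*$ weakly as measures. Thus $U_k\to U_*$ in $L^1_{\mathrm{loc}}(\R^n)$, and smoothly on compact subsets of $\Omega_e$.

\emph{Step 2: The $L^1$ bound and the lower limit.} Let $f\in C_c^\infty(\Omega_e)$ and $w_k=P_{q_k}f/U_k$. For $w=w_k$ the integral in \eqref{eq:gs} is at most $\norm f_s^2$. Restrict it to $x\in\Omega$ and to $y$ in a fixed ball in $\Omega_e$, where $\abs{w_k}\le\abs f$. Since $U_k\ge1$ and $\norm{U_k}_{L^1(\Omega)}\le C$, this gives $\int_\Omega U_kw_k^2\le C\norm f_s^2$. The Cauchy--Schwarz inequality then yields $\norm{P_{q_k}f-f}_{L^1}\le C\norm f_s$.

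By \eqref{eq:gs}, the functions $w_k\in f/U_k+V$ are also bounded in $H^s$. Every subsequence therefore has a further subsequence along which $U_k\to U_*$ and $w_k\to w\in f/U_*+V$ almost everywhere. Since $U_*w\in f+V$, Fatou's lemma in \eqref{eq:gs} shows that
\[
\liminf_{k\to\infty}(\Lambda_{q_k}f,f)\ge(\Lambda_{q_*}f,f).
\]

\emph{Step 3: The upper limit.} Let $u\in f+C_c^\infty(\Omega)$, and put
\[
w=u/U_*,\quad c_i=w(y_i),\quad\nu_k=\sum_ic_i\alpha_i\rho_i,\quad\nu_*=w\mu_*,\quad u_k=u+G(\nu_k-\nu_*).
\]
The function $u_k$ lies in the homogeneous space $\dot H^s$, on which $B_{q_k}$ is defined. On the $i$th ball we use the inequality $u_k^2/U_k\ge2c_iu_k-c_i^2U_k$. This gives
\begin{align*}
B_{q_k}(u_k,u_k)&\le\norm{u_k}_{\dot H^s}^2-2(\nu_k,u_k)+\sum_ic_i^2\alpha_i(\rho_i,U_k)\\
&=\norm{u-G\nu_*}_{\dot H^s}^2+\sum_ic_i^2\alpha_i+\frac12\sum_{i\ne j}(c_i-c_j)^2\alpha_i\alpha_j(\rho_i,G\rho_j).
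\end{align*}
For $i\ne j$ we have $(\rho_i,G\rho_j)=(1+O(1/k))G(y_i-y_j)$. Hence the sums are Riemann sums, and by dominated convergence the last line tends to
\[
\norm{u-G\nu_*}_{\dot H^s}^2+\int w^2\mu_*\,dx+\frac12\iint(w(x)-w(y))^2G(x-y)\mu_*(x)\mu_*(y)\,dx\,dy.
\]
Expanding the squares shows that this equals $\norm u_{\dot H^s}^2-2(\nu_*,u)+\int w^2\mu_*U_*\,dx=B_{q_*}(u,u)$.

We still have to restore the exterior value. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near the support of $\mu_*$, and put $e_k=(1-\zeta)G(\nu_k-\nu_*)$. Since $\nu_k\to\nu_*$ weakly as measures,
\[
\abs{e_k(x)}+\br x\abs{\nabla e_k(x)}\le o(1)\br x^{2s-n}.
\]
As $n>2s$, a dyadic decomposition gives $e_k\to0$ in $\dot H^s$. Now $u_k-e_k\in f+V$, and for large $k$ the function $e_k$ vanishes on the supports of $q_k$, $\nu_k$ and $\nu_*$. Therefore
\[
(\Lambda_{q_k}f,f)\le B_{q_k}(u_k-e_k,u_k-e_k)=B_{q_k}(u_k,u_k)-2(Au,e_k)+\norm{e_k}_{\dot H^s}^2.
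\]
Thus $\limsup_k(\Lambda_{q_k}f,f)\le B_{q_*}(u,u)$. Taking the infimum over $u$ gives the upper limit, and Lemma \ref{lem:conv} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b), class (iv)]
Let $x_0\in\Omega$, $q_*=0$ and $q_k=Mk^n\rho(k(\,\cdot-x_0))$, with $\rho$ as above. Then $q_k\to M\delta_{x_0}$. Since $q_k\ge0$, we have
\[
\norm{P_{q_k}f}_{\dot H^s}\le\norm f_s\qquad\text{and}\qquad(\Lambda_{q_k}f,f)\ge(\Lambda_0f,f).
\]
If $u\in f+C_c^\infty(\Omega\setminus\{x_0\})$, then $(\Lambda_{q_k}f,f)\le B_{q_k}(u,u)=B_0(u,u)$ for large $k$. Such $u$ are dense in $f+V$, because a cutoff to a ball of radius $h$ has $H^s$ norm $O(h^{n/2-s})$. Hence $(\Lambda_{q_k}f,f)\to(\Lambda_0f,f)$, and Lemma \ref{lem:conv} applies.
\end{proof}

\end{document}
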